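# Brownian motion in the 0–1 test for chaos without mixing rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** The 0–1 test of Gottwald and Melbourne rests on a claim about a planar trajectory $z=p+iq$ that is driven by the data and rotates with a frequency $c$. The trajectory should be bounded for regular dynamics and Brownian for chaotic dynamics. Existing proofs of the Brownian behaviour need quantitative information about correlations or return times. We remove this requirement.

For every ergodic hyperbolic SRB measure of a diffeomorphism or nonsingular flow, in any dimension, and every Hölder observable, we prove a dichotomy. Either the recorded signal is periodic and $z$ is bounded off a countable set of $c$, or, for almost every $c$, the trajectory satisfies the weak and almost sure invariance principles with positive variance and the test returns $K=1$. We also give a sharp Hausdorff measure bound for the exceptional frequencies. For the forced van der Pol equation, the results apply at all parameter values to almost every bounded orbit with a positive Lyapunov exponent.

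**Keywords:** 0–1 test for chaos, Euclidean extension, SRB measure, invariance principle, Carleson–Hunt theorem

## 1. Introduction

Gottwald & Melbourne (2004) proposed detecting chaos by letting a time series drive a rigid motion of the plane. They claimed that the translation component stays bounded in the regular case and resembles Brownian motion in the chaotic case. The growth exponent $K$ of its mean square displacement is then $0$ or $1$. Their justification drew on results for uniformly hyperbolic and rapidly mixing systems (Nicol *et al.* 2001; Field *et al.* 2003; Melbourne & Nicol 2004).

Later work has gone in three directions.

- For a simplified test with constant rotation, $K=1$ was proved under exponential decay of correlations, for Young towers with summable decay, and for intermittent maps (Gottwald & Melbourne 2009, 2016*b*).
- For constant rotation, Peligrad & Wu (2010) and Cohen & Conze (2013) obtained a central limit theorem at almost every frequency with no mixing rate. The invariance principle of Peligrad & Wu is averaged over the frequency. Pathwise results at a fixed frequency assume additional quantitative dependence conditions (Cuny *et al.* 2013; Barrera 2018).
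- The closest result to ours is that of Gottwald & Melbourne (2016*a*), on compact group extensions of nonuniformly expanding maps. They prove the weak invariance principle when the return time is in $L^{1+\epsilon}$ and the largest displacement during an excursion is in $L^2$. They verify the second condition for square-integrable return times and for intermittent maps with one neutral fixed point.

For a general chaotic attractor, none of these quantitative hypotheses is known. This includes the attractors of the van der Pol oscillator on which the test was first demonstrated.

In this article we prove the Brownian claim for all hyperbolic SRB measures, for both the original and the simplified test. The main observation is that the displacement during one excursion is a Fourier integral in $c$, even when the rotation depends on the data. By the Carleson–Hunt theorem, the mean over $c$ of its maximal square is controlled by the *first* power of the length of the excursion. That length is always integrable, by Kac's formula.

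## 2. Description of the test and of the results

Let $f_t$ be a continuous flow, or the iterates of a homeomorphism, on a compact metric space $X$. Assume that the Lipschitz constants of $f_t$ are bounded for $|t|\le1$. In discrete time, $\int_a^b\cdots ds$ means the sum over $a\le s<b$, the frequency $c$ is taken modulo $2\pi$, and paths are interpolated linearly.

Let $\phi:X\to\mathbb R$ be Hölder. Put $\psi=\phi$ for the original test and $\psi=0$ for the simplified test (Gottwald & Melbourne 2005). Define
$$
\theta(t;x)=ct+\int_0^t\psi(f_sx)\,ds,\qquad z(t;x)=p+iq=\int_0^t\phi(f_sx)e^{i\theta(s;x)}\,ds .
$$
The diagnostics are
$$
M_T(t)=\frac1T\int_0^T\big(p(t+\tau)-p(\tau)\big)^2d\tau,\qquad M(t)=\lim_{T\to\infty}M_T(t),\qquad K=\lim_{t\to\infty}\frac{\log(1+M(t))}{\log t}.
$$

The *basin* of an ergodic measure $\mu$ is the set of points whose forward time averages converge to $\mu$. In a smooth system, $\mu$ is *hyperbolic* if it has no zero Lyapunov exponent apart from that of the flow direction. It is *SRB* if its entropy equals the sum of its positive exponents.

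We use the following structure. Let $\Sigma$ be an irreducible two-sided Markov shift on a countable alphabet, with shift $\sigma$ and metric $2^{-\min\{|j|:y_j\ne y'_j\}}$. A *Gibbs model* for $\mu$ consists of $\Sigma$ and the following data.

- **(G1)** A Hölder function $\rho$ on $\Sigma$, bounded away from $0$ and $\infty$, and a Hölder map $\pi:\Sigma\to X$ with $\pi(\sigma y)=f_{\rho(y)}(\pi y)$. In discrete time $\rho\equiv1$.
- **(G2)** An ergodic shift-invariant probability $\nu$ of full support, such that $\mu$ is the normalisation of $\int\int_0^{\rho(y)}\delta_{f_s\pi y}\,ds\,d\nu(y)$.
- **(G3)** A positive version $g(y)$ of the conditional probability of $y_0$ given $(y_j)_{j<0}$. For some $C>0$ and $\gamma<1$, it satisfies $|\log g(y)-\log g(y')|\le C\gamma^n$ whenever $n\ge1$ and $y_j=y_j'$ for $-n\le j\le0$.

Fix a symbol $o$, and let $r$ be the first return time to $\{y_0=o\}$, regarded as a function on that set. Kac's formula gives $r\in L^1$. Standard planar Brownian motion is denoted by $B$.

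**Theorem 1.** *Let $\mu$ be an ergodic hyperbolic SRB measure of a $C^{1+\epsilon}$ diffeomorphism, or of a nowhere vanishing $C^{1+\epsilon}$ vector field, on a closed manifold. More generally, let $\mu$ be any measure with a Gibbs model. There is $L>0$ such that the following holds for every Hölder $\phi$ and both versions of the test.*

*(i) Suppose $\phi\circ f_L=\phi$ on $\operatorname{supp}\mu$. Then, for all but countably many $c$, the trajectory $z$ is bounded for $x\in\operatorname{supp}\mu$, and $K=0$ throughout the basin.*

*(ii) Otherwise, for Lebesgue almost every $c$ there is $D=D(c)\in(0,\infty)$ with these properties.*

- *(a) Under $\mu$, the path $t\mapsto n^{-1/2}z(nt)$ converges in law to $\sqrt D\,B$ in $C([0,\infty),\mathbb C)$.*
- *(b) On an enlargement of $(X,\mu)$, we have $z(t)=\sqrt D\,B(t)+o(\sqrt{t\log\log t})$ almost surely.*
- *(c) For every $x$ in the basin, $M(t)=Dt+o(t)$. In particular $K=1$.*

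*If $\mu$ has positive entropy, the observables in case (i) form a closed subspace of infinite codimension.*

The next result shows that "almost every" is optimal for Gibbs models. It also covers the whole range between integrable and square-integrable return times. We write $\mathcal H^\alpha$ for Hausdorff measure.

**Theorem 2.** *In case (ii), suppose that $r\in L^{2-\alpha}$ with $0\le\alpha\le1$. Then (a)–(c) hold outside the union of a countable set and an $\mathcal H^\alpha$-null set of frequencies.*

*Conversely, let $0<\alpha\le1$, and let $E\subset[0,2\pi]$ satisfy $\mathcal H^\alpha(E)=0$. There are a discrete-time system with a Gibbs model, with $r\in L^{2-\alpha}$, and a Lipschitz observable in case (ii), such that (a) fails for the original test at every $c\in E$.*

The Brownian behaviour is visible on a single orbit. Moreover, the usual requirement $T\gg t$ is not needed to obtain the exponent.

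**Corollary 3.** *In case (ii), the following hold for almost every $c$.*

1. *Fix any $x$ in the basin, and choose $\tau$ uniformly in $[0,T]$. As $T\to\infty$ and then $n\to\infty$, the path $t\mapsto n^{-1/2}(z(\tau+nt)-z(\tau))$ converges in law to $\sqrt D\,B$.*
2. *Under $\mu$, we have $\log(1+M_T(t))/\log t\to1$ in probability as $t\to\infty$, uniformly in $T\ge t$.*

## 3. An example: the forced van der Pol oscillator

Gottwald & Melbourne (2004) compared $K$ numerically with the largest Lyapunov exponent for
$$
\dot x_1=x_2,\qquad \dot x_2=-d(x_1^2-1)x_2-x_1+a\cos\omega t,\qquad \phi=x_1+x_2. \tag{3.1}
$$
Put $\lambda(x)=\limsup_{t\to\infty}t^{-1}\log\|Df_t(x)\|$.

**Corollary 4.** *Fix any $d$ and any $a,\omega\neq0$. For almost every $c$, Lebesgue almost every initial condition of (3.1) with bounded forward orbit and $\lambda>0$ gives $M(t)\sim Dt$ for some $D>0$, and hence $K=1$. The increments of $z$ along this orbit are Brownian in the sense of Corollary 3(1).*

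*Proof.* It suffices to treat orbits that remain in a given closed disc, since countably many discs exhaust the plane. Cut off the vector field outside the disc, so that the period map becomes a $C^\infty$ diffeomorphism of a torus.

Burguet (2024) proved that, for a $C^\infty$ diffeomorphism of a closed surface, Lebesgue almost every point with $\lambda>0$ lies in the basin of one of countably many ergodic SRB measures of positive entropy. These measures are hyperbolic, by Ruelle's inequality for the map and its inverse. Theorem 1 therefore applies to their suspensions. Those that arise from our orbits are supported over the disc.

Suppose that one of them is in case (i). Since $\phi=x_1+\dot x_1$, along each orbit in its support the function $x_1(t+L)-x_1(t)$ is a solution of $\dot y=-y$ that is bounded on $\mathbb R$. It therefore vanishes. Thus $x_1$ and $x_2$ are $L$-periodic, and by (3.1) so is the forcing. Hence $f_L$ is the identity on the support, which contradicts positive entropy.

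So case (ii) holds for each of these measures. We discard the union of their countably many null sets of frequencies. ∎

Only the exclusion of case (i) used the form of (3.1). The same argument applies to every smooth periodically forced planar equation, for all observables outside countably many closed subspaces of infinite codimension.

## 4. Further examples

### (a) Smooth systems have Gibbs models

The following proposition assembles known results. The argument is that of Sarig (2011) and Ledrappier *et al.* (2016).

**Proposition 5.** *For the smooth systems of Theorem 1, an ergodic hyperbolic measure has a Gibbs model if it is SRB, or if it is an equilibrium state of a Hölder potential.*

*Proof.* We use the coding theorems for diffeomorphisms (Sarig 2013; Ben Ovadia 2018; Buzzi *et al.* 2022) and for flows (Lima & Sarig 2019; Buzzi *et al.* 2023; Lima *et al.* 2025). They provide a countable Markov shift and $\rho,\pi$ as in (G1), with three properties.

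1. The measure $\mu$ lifts to an ergodic measure $\nu$.
2. The projection from the suspension is finite-to-one on a set that carries every invariant probability. It therefore preserves entropy.
3. Over each $y$, the tangent space (the normal space, for flows) has an invariant splitting $E^s\oplus E^u$ that is Hölder in $y$. Its factors contract exponentially in forward and backward time respectively.

Restrict to the irreducible component carrying $\nu$. Let $J(y)$ be the logarithm of the Jacobian on $E^u(y)$ over time $\rho(y)$. This function is bounded and Hölder. Ruelle's inequality and Abramov's formula give $h(\nu')-\int J\,d\nu'\le0$ for every invariant probability $\nu'$. Equality holds for $\nu$ when $\mu$ is SRB, so $\nu$ is then an equilibrium state of $-J$ with pressure zero.

If instead $\mu$ is an equilibrium state of a Hölder potential $U$ with pressure $P(U)$, the same holds with $\int_0^{\rho(y)}(U(f_s\pi y)-P(U))\,ds$ in place of $-J$.

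By Sinai's lemma, the potential is cohomologous to a bounded Hölder function of $(y_j)_{j\le0}$. Apply Buzzi & Sarig (2003) to the reversed one-sided shift. It shows that an equilibrium state is the product of a positive eigenfunction and an eigenmeasure of the transfer operator, and has full support. The logarithm of the eigenfunction is uniformly Hölder on one-cylinders. Since $g$ is the exponential of the potential normalised by this eigenfunction, (G3) follows. ∎

### (b) Systems with prescribed exceptional frequencies

We prove the converse part of Theorem 2. Choose intervals $I_a$, $a\ge1$, with centres $c_a\in[0,2\pi]$ and lengths $0<\delta_a\le1$. Arrange that $\sum\delta_a^\alpha<\infty$ and that each point of $E$ lies in infinitely many $I_a$. Put $l_a=\lceil1/\delta_a\rceil$.

Form a graph by attaching to a vertex $o$, for each $a$, a loop through $l_a$ new vertices. Let $\nu$ be the stationary Markov measure that chooses successive loops independently, with probabilities $\nu_a$ proportional to $\delta_a^2$. Then
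$$
\sum_a\nu_a(l_a+1)^{2-\alpha}\le C\sum_a\delta_a^\alpha<\infty .
$$
Give $o$ the value $0$, and give each new vertex of loop $a$ the value $4\pi-c_a$. Reading off values defines a Hölder map to $X=[0,4\pi]^{\mathbb Z}$, with metric $\sum2^{-|j|}|x_j-x_j'|$. This is a Gibbs model for the image of $\nu$ under the shift on $X$. Take $\phi(x)=x_0$. The gaps between its zeros are unbounded, so it is in case (ii).

Fix $c\in E$, and let $a$ satisfy $c\in I_a$. Along loop $a$, successive increments of $z$ have length at least $2\pi$ and turn through the angle $c-c_a$. The total turning is at most $1/2$, so $z$ moves a distance of at least $l_a$.

Put $n=l_a^2$, so that $n\nu_a$ is bounded below. Let $\bar r$ be the mean loop length. Loop $a$ occurs among the first $n/(2\bar r)$ complete loops with probability bounded below. By the law of large numbers, these loops end before time $n$ with probability tending to one.

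Thus, with probability bounded below, $n^{-1/2}z(n\,\cdot)$ moves a distance of at least $1$ within a subinterval of $[0,1]$ of length $1/l_a$. Letting $a\to\infty$ shows that these paths are not tight. ∎

## 5. Justification of the results

By Proposition 5 we may fix a Gibbs model. Let $Y$ consist of the sequences with $y_0=o$ that visit $o$ infinitely often in both directions. Let $\nu_Y$ be the normalised restriction of $\nu$, and put
$$
F=\sigma^r,\qquad R=\sum_{j<r}\rho\circ\sigma^j,\qquad \bar R=\int R\,d\nu_Y .
$$
The function $R$ is comparable to $r$, so $\bar R<\infty$. The return times $t_n(y)$, $n\in\mathbb Z$, are given by $t_0=0$ and $t_{n+1}=t_n+R\circ F^n$.

The suspension $\{(y,s):0\le s<R(y)\}$ has the ergodic probability $\hat\mu=\nu_Y\times ds/\bar R$. It projects to $(f_t,\mu)$ by $(y,s)\mapsto f_s\pi y$. We repeatedly use the identity
$$
z(s+t;x)=z(s;x)+e^{i\theta(s;x)}z(t;f_sx). \tag{5.1}
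$$

### (a) Resonances and the periodic case

Adjoin to the suspension an angle $\vartheta$ that advances by $\theta$. Call $c$ *nonresonant* if this extension is ergodic for $\hat\mu\times d\vartheta$, where $d\vartheta$ is Haar measure.

Only countably many $c$ are resonant. Indeed, expand a nonconstant invariant function as a Fourier series in $\vartheta$. For some $k\neq0$, the number $-kc$ is then an eigenfrequency of the Koopman group twisted by $\exp(ik\int_0^t\psi)$. This unitary group does not depend on $c$, and it acts on a separable space.

For nonresonant $c$, the measure $\mu\times d\vartheta$ is ergodic. It is therefore the only invariant measure of the circle extension that projects to $\mu$ (Furstenberg 1961). Hence $(f_\tau x,\theta(\tau;x))$ is equidistributed for every $x$ in the basin. By (5.1),
$$
M(t)=\iint\big(\operatorname{Re}\,e^{i\vartheta}z(t;x)\big)^2d\vartheta\,d\mu=\tfrac12\int|z(t;x)|^2\,d\mu . \tag{5.2}
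$$

Suppose that $\phi\circ f_L=\phi$ on $\operatorname{supp}\mu$, for any $L>0$. Then $\theta(L;\cdot)$ is continuous and invariant there, so it equals the constant $\Theta=L(c+\int\psi\,d\mu)$. By (5.1),
$$
z(t+L)=z(L)+e^{i\Theta}z(t).
$$
Thus $z$ is uniformly bounded on $\operatorname{supp}\mu$ unless $\Theta\in2\pi\mathbb Z$. Together with (5.2), this proves Theorem 1(i).

The condition $\phi\circ f_L=\phi$ on $\operatorname{supp}\mu$ defines a closed subspace. If the entropy is positive, some $x\in\operatorname{supp}\mu$ has an infinite $f_L$-orbit. The functionals $\phi(f_{(k+1)L}x)-\phi(f_{kL}x)$ are then linearly independent, so the codimension is infinite.

### (b) A martingale at the return times

This step follows the method of Field *et al.* (2003) and Gottwald & Melbourne (2016*a*). Here it needs only $r\in L^1$.

Call a function on $\Sigma$ *adapted* if it depends only on $(y_j)_{j\le1}$. Write $h_n=\sum_{j<n}h\circ\sigma^j$. The first lemma is a twisted form of Sinai's lemma.

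**Lemma 6.** *Let $h$ and $w$ be bounded and Hölder, with $h$ real and adapted. Then $w=w^-+e^{ih}u\circ\sigma-u$, where $u$ and $w^-$ are bounded and Hölder and $w^-$ is adapted. If $h=0$ and $w$ is real, then $u$ is real.*

*Proof.* Let $y^*$ agree with $y$ for $j\le0$ and have a future determined by $y_0$. Put
$$
u(y)=\sum_{n\ge1}e^{-ih_n(\sigma^{-n}y)}\big[w(\sigma^{-n}y)-w(\sigma^{-n}y^*)\big].
$$
The $n$th term is $O(\gamma^n)$ for some $\gamma<1$. If $y$ and $y'$ agree for $|j|\le2k$, each of the first $k$ terms changes by $O(\gamma^k)$ on replacing $y$ by $y'$. Hence $u$ is bounded and Hölder. Shifting the index gives
$$
(w+u-e^{ih}u\circ\sigma)(y)=w(\sigma^{-1}(\sigma y)^*)+\sum_{n\ge1}e^{-ih_n(\sigma^{-n}y)}\big[w(\sigma^{-n-1}(\sigma y)^*)-w(\sigma^{-n}y^*)\big].
$$
The right side is adapted. ∎

Write $y\in Y$ as a sequence $(a_k)_{k\in\mathbb Z}$ of first-return loops at $o$, with $a_0$ starting at position $0$. Its *past* is $\xi=(\dots,a_{-2},a_{-1})$. Let $\mathcal F_n$ be the $\sigma$-field generated by $\vartheta$ and $(a_k)_{k<n}$.

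**Lemma 7.** *Let $c$ be nonresonant. There are continuous functions $b,H,\Lambda,m$ on $Y$, with $b,H$ real and $b,\Lambda$ bounded, such that*
$$
z(t_n;\pi y)=e^{-ib}S_n+e^{i\theta(t_n;\pi y)}\Lambda\circ F^n-\Lambda,\qquad S_n=\sum_{k<n}e^{iH_k}\,m\circ F^k, \tag{5.3}
$$
*where $H_k=\sum_{j<k}H\circ F^j$. The map $\hat F(y,\vartheta)=(Fy,\vartheta+H(y))$ is ergodic. The sequence $e^{i\vartheta}S_n$ is an $\mathcal F_n$-martingale with increments $(e^{i\vartheta}m)\circ\hat F^k$. If $m\in L^2$, then $\mathbb E(|m|^2\mid\mathcal F_0)$ is bounded.*

*Proof.* The functions $h(y)=\theta(\rho(y);\pi y)$ and $w(y)=z(\rho(y);\pi y)$ are bounded and Hölder. Apply Lemma 6 twice, first without a twist, to obtain
$$
h=h^-+b\circ\sigma-b,\qquad e^{ib}w=w^-+e^{ih^-}u\circ\sigma-u .
$$
On $Y$, put $H=h^-_r$ and $V=\sum_{j<r}e^{ih_j^-}w^-\circ\sigma^j$. Telescoping gives
$$
z(t_n;\pi y)=e^{-ib}\Big[\sum_{k<n}e^{iH_k}V\circ F^k+e^{iH_n}u\circ F^n-u\Big]. \tag{5.4}
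$$
The change of angle $\vartheta\mapsto\vartheta-b$ conjugates the return map of the circle extension to $\hat F$. So $\hat F$ is ergodic.

The functions $H$ and $V$ depend only on $\xi a$, the past followed by the loop $a=a_0$. The conditional probability of $a$ given $\xi$ is $G(\xi a)=\prod_{j=1}^{r(a)}g(\sigma^jy)$. Put $\operatorname{dist}(\xi,\xi')=\gamma^n$ when exactly the last $n$ loops agree, with $\gamma<1$ sufficiently close to $1$.

On replacing $\xi$ by $\xi'$, the values of $\log g$, $h^-$ and $w^-$ at the $j$th step of $a$ change by $O(\gamma^{n+j})$. In particular, the phase difference accumulated by step $j$ is within $O(\gamma^{n+j})$ of the total phase difference. Summing over $j$ gives, uniformly in $a$,
$$
\begin{aligned}
|\log G(\xi a)-\log G(\xi'a)|+|H(\xi a)-H(\xi'a)|&\le C\operatorname{dist}(\xi,\xi'),\\
|V(\xi'a)-e^{i(H(\xi'a)-H(\xi a))}V(\xi a)|&\le C\operatorname{dist}(\xi,\xi').
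\end{aligned}\tag{5.5}
$$
Also $|V(\xi a)|\le Cr(a)$, and $G(\xi a)\le C\nu_a$ where $\nu_a=\nu_Y(a_0=a)$. Since $\sum\nu_ar(a)<\infty$, the function $\bar V(\xi)=\sum_aG(\xi a)V(\xi a)$ is bounded and Lipschitz.

On the space of bounded Lipschitz functions of $\xi$, define
$$
P\chi(\xi)=\sum_aG(\xi a)e^{iH(\xi a)}\chi(\xi a).
$$
Appending a word $\mathbf a$ of $n$ loops contracts distances by $\gamma^n$. The first line of (5.5) therefore holds for words as well, with a constant independent of $n$. It follows that
$$
\|P^n\chi\|_{\rm Lip}\le C\sum_{\mathbf a}\nu_Y[\mathbf a]\sup_\xi|\chi(\xi\mathbf a)|+C\gamma^n\|\chi\|_{\rm Lip}\le C'\big(\|\chi\|_{L^1}+\gamma^n\|\chi\|_{\rm Lip}\big).
$$
The Lipschitz unit ball is relatively compact in $L^1$, by a diagonal argument and dominated convergence. By Hennion (1993), $P$ has essential spectral radius at most $\gamma$.

Suppose that $P\chi=\chi$. Then $(e^{i\vartheta}\chi)\circ\hat F^n$ is a martingale with constant $L^2$ norm, so its increments vanish. Thus $e^{i\vartheta}\chi$ is invariant, and ergodicity forces $\chi=0$. Hence $I-P$ is invertible.

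Put $\chi=(I-P)^{-1}\bar V$ and
$$
m(\xi a)=V(\xi a)+e^{iH(\xi a)}\chi(\xi a)-\chi(\xi).
$$
Then $\sum_aG(\xi a)m(\xi a)=0$, which is the martingale property. Substituting in (5.4) gives (5.3), with $\Lambda=e^{-ib}(u-\chi)$.

Finally, (5.5) gives $|m(\xi a)|\le|m(\xi'a)|+C$ for all $\xi,\xi'$. Therefore $\sum_aG(\xi a)|m(\xi a)|^2\le C(1+\|m\|_2^2)$. ∎

### (c) Fourier analysis of an excursion

The signal
$$
v_y(s)=\phi(f_s\pi y)\exp\Big(i\int_0^s\psi(f_{s'}\pi y)\,ds'\Big)
$$
is bounded and independent of $c$, and $z(t;\pi y)=\int_0^tv_y(s)e^{ics}ds$. Define
$$
Z_c(y)=\sup_{0\le t\le R(y)}|z(t;\pi y)|,\qquad A_c(t)=\int\sup_J\Big|\int_Jv_y(s')e^{ics'}ds'\Big|^2d\hat\mu(y,s).
$$
In $A_c(t)$, the supremum is over subintervals $J$ of $[s-t,s+t]\cap[0,R(y)]$.

**Lemma 8.** *(1) For almost every $c$, we have $Z_c\in L^2(\nu_Y)$ and $\liminf_{t\to\infty}A_c(t)/t=0$.*

*(2) Suppose $r\in L^{2-\alpha}$ with $0\le\alpha<1$. Outside an $\mathcal H^\alpha$-null set, we have $Z_c\in L^2(\nu_Y)$ and $A_c(t)=o(t)$.*

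*Proof.* Let $|v|\le1$ on an interval of length $l$. Put $\hat v_J(c)=\int_Jv(s)e^{ics}ds$ and $v^*=\sup_J|\hat v_J|$, the supremum being over subintervals. The Carleson–Hunt maximal inequality, for Fourier series or integrals (Carleson 1966; Hunt 1968; see Grafakos 2014), states that $\|v^*\|_2\le C\|v\|_2$. Hence $\int(v^*)^2dc\le Cl$. By Tonelli's theorem,
$$
\int\|Z_c\|_2^2\,dc\le C\bar R,\qquad \int\frac{A_c(t)}t\,dc\le C\int\min(R/t,2)\,d\hat\mu\to0 .
$$
Part (1) follows, using Fatou's lemma for the second assertion.

For (2), we adapt the classical treatment of exceptional sets of Fourier series (Salem & Zygmund 1946). Let $\kappa$ be a probability measure with $\kappa(I)\le C|I|^\alpha$ for all intervals $I$.

If $|J|=2^j\ge1$, then $\hat v_J$ is reproduced by convolution with a modulated de la Vallée Poussin kernel. This kernel has modulus at most $C2^j(1+2^j|c|)^{-2}$, and every translate of that bound has $\kappa$-integral at most $C2^{j(1-\alpha)}$. Cauchy–Schwarz and Plancherel give
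$$
\int|\hat v_J|^2d\kappa\le C2^{j(1-\alpha)}\|\hat v_J\|_2^2\le C'2^{j(2-\alpha)} .
$$
Let $l\le2^n$ with $n\ge0$. Each initial subinterval is a union of at most one dyadic interval of each length $2^j$, $0\le j\le n$, and a remainder of length less than $1$. Since $\alpha<1$,
$$
\|v^*\|_{L^2(\kappa)}\le2+C\sum_{j=0}^n\big(2^{n-j}2^{j(2-\alpha)}\big)^{1/2}\le C'2^{n(2-\alpha)/2}.
$$
Consequently,
$$
\int\Big(\|Z_c\|_2^2+\sum_{k\ge0}\frac{A_c(2^k)}{2^k}\Big)d\kappa\le C\int\Big(R^{2-\alpha}+R\sum_{k\ge0}\frac{\min(R,2^k)^{2-\alpha}}{2^k}\Big)d\nu_Y\le C'\int R^{2-\alpha}d\nu_Y<\infty .
$$
The Borel set of $c$ where the integrand on the left is infinite therefore carries no such $\kappa$. By Frostman's lemma (Mattila 1995), it is $\mathcal H^\alpha$-null. Off this set, $A_c(t)=o(t)$ because $A_c$ is nondecreasing. ∎

### (d) The Brownian limit

We need to transfer an almost sure approximation through a change of measure and a random rotation. For changes of measure in general, see Gouëzel (2020). Put $\ell(t)=\sqrt{t\log\log t}$.

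**Lemma 9.** *Let $W$ be a planar process whose law is absolutely continuous with respect to Wiener measure. Let $\zeta$ be any random variable on the same space with $|\zeta|=1$. On an enlarged space there is a Brownian motion $B$ with $\zeta W(t)-B(t)=o(\ell(t))$ almost surely.*

*Proof.* By Girsanov's theorem for absolutely continuous measures (Protter 2004, ch. III), $W$ is a Brownian motion plus a drift $\int_0^tk(s)\,ds$. Here $\int_0^\infty|k|^2ds<\infty$ almost surely, because the density martingale converges and, under the new law, stays away from zero. The drift is thus $O(\sqrt t)$, and we may assume that $W$ is Brownian.

After enlarging the space, $\zeta$ is a function of $W$ and a variable $U$ independent of $W$. Let $\zeta_j$ be the unit vector in the direction of $\mathbb E(\zeta\mid U,\,W|_{[0,2^j]})$, or $1$ if this expectation vanishes. Then $\zeta_j\to\zeta$ almost surely.

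Define $B$ by multiplying the increments of $W$ on $[2^j,2^{j+1}]$ by $\zeta_j$, for each $j\ge0$. This is again a Brownian motion. For $2^n\le t\le2^{n+1}$, the law of the iterated logarithm gives
$$
|\zeta W(t)-B(t)|\le O(1)+\sum_{j=2}^n|\zeta-\zeta_j|\,O(\ell(2^j))=o(\ell(t)).\qquad ∎
$$

**Lemma 10.** *If $c$ is nonresonant and $Z_c\in L^2$, then (a) and (b) of Theorem 1 hold with $D=\|m\|_2^2/(2\bar R)$, which may be zero.*

*Proof.* By (5.3), $|m|\le Z_c+C$. Thus $e^{i\vartheta}S_n$ has stationary, ergodic, square-integrable martingale increments. Their covariance matrix is $\frac12\|m\|_2^2I$, since $\vartheta$ is uniform.

Such a martingale satisfies the weak invariance principle (Billingsley 1999). It can also be coupled almost surely to the limiting Brownian motion with error $o(\ell(n))$ (Berger 1990; Cuny 2015).

Work on the space of triples $(y,s,\vartheta)$ with measure $\hat\mu\times d\vartheta$. Put $x=f_s\pi y$ and $N(t)=\max\{n:t_n\le t+s\}$. The ergodic theorem gives $N(t)/t\to1/\bar R$ and $Z_c\circ F^n=o(\sqrt n)$ almost surely. By (5.1) and (5.3),
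$$
z(t;x)=\zeta\,e^{i\vartheta}S_{N(t)}+o(\sqrt t)\quad\text{almost surely},\qquad \zeta=e^{-i(\theta(s;\pi y)+b(y)+\vartheta)}. \tag{5.6}
$$
The marginal of $(y,\vartheta)$ is absolutely continuous with respect to $\nu_Y\times d\vartheta$.

Composition with $\hat F$ changes the rescaled martingale paths by $o(1)$, almost surely and locally uniformly. By Zweimüller (2007, Theorem 1), their convergence in law therefore holds under every absolutely continuous probability. This implies joint convergence with $\zeta$, the limiting Brownian motion being independent of $\zeta$. An independent rotation preserves planar Wiener measure. Finally, $N(nt)/n\to t/\bar R$ locally uniformly. So (5.6) gives (a).

For (b), let $W$ be the standard Brownian motion in the martingale coupling. Strassen's functional law of the iterated logarithm gives $W(N(t))-W(t/\bar R)=o(\ell(t))$. These almost sure statements survive the absolutely continuous change of measure. Apply Lemma 9 to $\zeta$ and $\bar R^{1/2}W(t/\bar R)$, and use (5.6). ∎

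### (e) The mean square displacement

**Lemma 11.** *Under the hypotheses of Lemma 10, $M(t)/t\to D$ along every sequence $t\to\infty$ on which $A_c(t)/t\to0$.*

*Proof.* By (5.2) and (a), it suffices to prove that $|z(t)|^2/t$ is uniformly integrable along the sequence.

Split the time interval of length $t$ at its first and last return times. If it contains no return time, treat it as a single incomplete excursion. By invariance of $\hat\mu$, each incomplete excursion contributes a term of mean square at most $A_c(t)$.

By (5.3), the complete excursions contribute a term of modulus at most $S_n^*\circ F+C$. Here $S_n^*=\max_{k\le n}|S_k|$ and $n=\lceil t/\inf\rho\rceil$.

The family $(S_n^*)^2/n$ is uniformly integrable under $\nu_Y$, as it is for every martingale with stationary $L^2$ increments (Dedecker & Rio 2000, Proposition 1). The $y$-marginal of $\hat\mu$ has density at most $Cr$. So uniform integrability under $\hat\mu$ holds on $\{r\le k\}$ for each $k$.

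Since $r$ is $\mathcal F_1$-measurable, the conditional Doob inequality and the last assertion of Lemma 7 give
$$
\frac1n\int_{r>k}r\,(S_n^*\circ F)^2d\nu_Y\le C\int_{r>k}r\,d\nu_Y .
$$
This tends to zero as $k\to\infty$, uniformly in $n$. ∎

### (f) Positivity of the diffusion coefficient

Fix a loop $a$, and let $y^0\in Y$ be its periodic repetition. Put
$$
R_0=R(y^0),\qquad \Psi_0=\int_0^{R_0}\psi(f_s\pi y^0)\,ds,\qquad L=2R_0 .
$$

**Lemma 12.** *Either $\phi\circ f_L=\phi$ on $\operatorname{supp}\mu$, or $m$ vanishes almost everywhere for only countably many nonresonant $c$.*

*Proof.* The Hölder function
$$
\Delta(x)=\phi(f_{R_0}x)\exp\Big(i\int_0^{R_0}\psi(f_sx)\,ds\Big)-e^{i\Psi_0}\phi(x)
$$
vanishes on the orbit of $\pi y^0$. Call $y\in Y$ *homoclinic* if $a_k=a$ for all large $|k|$. For such $y$, the orbit $f_s\pi y$ approaches the periodic orbit exponentially as $s\to\pm\infty$. Hence
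$$
\eta_y(s):=v_y(s+R_0)-e^{i\Psi_0}v_y(s)=\exp\Big(i\int_0^s\psi(f_{s'}\pi y)\,ds'\Big)\Delta(f_s\pi y)
$$
decays exponentially. Its transform $\hat\eta_y(c)=\int\eta_y(s)e^{ics}ds$ is therefore real analytic.

Suppose that $m=0$ almost everywhere for a given nonresonant $c$. By continuity and full support, $m\equiv0$. By (5.1) and (5.3), along the orbit of $\pi y$ we have
$$
z(t_n)=e^{i\theta(t_n)}\Lambda(F^ny)-\Lambda(y),\qquad n\in\mathbb Z .
$$
As $n\to\pm\infty$,
$$
F^ny\to y^0,\qquad t_{n+1}-t_n\to R_0,\qquad \theta(t_{n+1})-\theta(t_n)\to cR_0+\Psi_0 .
$$
The function $Q(t)=e^{-icR_0}z(t+R_0)-e^{i\Psi_0}z(t)$ is a primitive of $\eta_y(t)e^{ict}$. The limits above show that $Q(t_n)\to(e^{i\Psi_0}-e^{-icR_0})\Lambda(y)$ in both directions. Thus $\hat\eta_y(c)=0$.

Now suppose that this happens for uncountably many $c$. Analyticity gives $\eta_y\equiv0$ for every homoclinic $y$. These points are dense in $Y$, so $\Delta=0$ on $\operatorname{supp}\mu$. If $\psi=0$, this already says that $\phi\circ f_{R_0}=\phi$ there.

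If $\psi=\phi$, fix $x\in\operatorname{supp}\mu$. Write $\phi_s=\phi(f_sx)$ and $e_s=\exp\big(i\int_s^{s+R_0}\phi_{s'}\,ds'-i\Psi_0\big)$. Then $\phi_{s+R_0}e_s=\phi_s$. In particular, $e_s=\pm1$ wherever $\phi_s\ne0$, and $\phi_{s+R_0}=0$ wherever $\phi_s=0$.

In continuous time, $e_s$ is locally constant where $\phi_s\neq0$. Differentiating gives $\phi_{s+R_0}=\phi_s$.

In discrete time, $e_{s+1}=e_s\exp(i\phi_{s+R_0}-i\phi_s)$. If $e_s=1$ for some $s$, induction gives $\phi_{s'+R_0}=\phi_{s'}$ for all $s'\ge s$. Otherwise $\phi_{s+R_0}=-\phi_s$ for every $s$.

In each case, $|\phi\circ f_L-\phi|$ has zero forward time average on every orbit in $\operatorname{supp}\mu$. Its integral is therefore zero, and by continuity it vanishes on $\operatorname{supp}\mu$. ∎

### (g) Completion of the proofs

*Proof of Theorems 1 and 2.* Case (i) was proved in §5(a), and the converse in Theorem 2 in §4(b).

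In case (ii), Lemmas 8, 10 and 12 give (a) and (b), with $D>0$, off the stated exceptional sets. If $r\in L^{2-\alpha}$ with $\alpha<1$, then (c) follows from Lemmas 8(2) and 11.

In general, $t^{-1}\int|z(t)|^2d\mu$ is a Fejér mean, in the variable $c$, of a finite measure. That measure is the spectral measure of $\phi$ for the Koopman group twisted by $\exp(i\int_0^t\psi)$. By the Fejér–Lebesgue theorem and (5.2), $M(t)/t$ converges for almost every $c$. Lemmas 8(1) and 11 identify the limit as $D$. ∎

*Proof of Corollary 3.* By (5.1) and the equidistribution in §5(a), the law in part (1) converges as $T\to\infty$ to that of $n^{-1/2}e^{i\vartheta}z(n\,\cdot)$ under $\mu\times d\vartheta$. Now apply (a).

For part (2), we have $\mathbb E M_T(t)\le\int|z(t)|^2d\mu=O(t)$, uniformly in $T$. For a lower bound, put
$$
Q_t(x)=\min_\vartheta\,t^{-2}\int_0^t\big(\operatorname{Re}\,e^{i\vartheta}(z(\tau+t;x)-z(\tau;x))\big)^2d\tau .
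$$
By (a), $Q_t$ converges in law to an almost surely positive variable. Indeed, the increments $B(\tau+1)-B(\tau)$, $0\le\tau\le1$, almost surely do not lie on one line through the origin.

With $k=\lfloor T/t\rfloor$, we have $M_T(t)/t\ge(2k)^{-1}\sum_{j<k}Q_t\circ f_{jt}$. If $M_T(t)/t<\varepsilon/4$, at least half of these terms are below $\varepsilon$. By Markov's inequality, this has probability at most $2\mu(Q_t<\varepsilon)$.

So $\log(M_T(t)/t)$ is bounded in probability as $t\to\infty$, uniformly in $T\ge t$. ∎

## 6. Discussion

On a hyperbolic SRB attractor, the Brownian picture behind the 0–1 test needs no rate of mixing. At almost every frequency, the only Hölder observables for which it fails are those that record a periodic signal.

The rotation is essential. Without it, long excursions can produce stable laws in place of Brownian motion (Gouëzel 2004). With it, an excursion of length $l$ can cause a displacement of order $l$ only on a set of frequencies of measure $O(1/l)$. This is why a first moment of the return time suffices.

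The results have limits. They concern almost every $c$, and so do not certify a particular value such as $c=1.7$. The examples showing that Theorem 2 is sharp are symbolic, and we do not claim that they are realised by smooth attractors. We have not treated noise, noninvertible maps, or the general compact groups of Gottwald & Melbourne (2016*a*).

Finally, $K=1$ cannot signify chaos without some hypothesis such as hyperbolicity. For irrational $\beta$, the torus map $(x_1,x_2)\mapsto(x_1+\beta,x_2+x_1)$ has zero entropy. Yet $\phi=\cos2\pi x_2$ has uncorrelated values, so the simplified test gives $M(t)=t/4$ for almost every $c$.
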